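\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\rd}{\mathsf{round}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\hD}{\widehat D}

\title{Interactive Query Release with Analyst Privacy at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private mechanism that answers very many queries must remember what it has been asked, and its later answers can then disclose those queries. Hsu, Roth and Ullman (STOC 2013) showed how to hide each query from all other analysts together. On a database of $n$ rows they obtained the optimal error $\tO(n^{-1/2})$ for linear queries submitted in one batch. For linear queries arriving online they obtained $\tO(n^{-2/5})$, and only for a sequence fixed in advance. For general low-sensitivity queries they obtained $\tO(n^{-1/10})$. They asked whether these losses in accuracy are necessary.

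We show that interaction costs only logarithmic factors. Our mechanism answers $k$ linear queries online with error $\tO(1/(\eps\sqrt n))$, with polylogarithmic dependence on $k$. It protects both the data and the queries, even when the queries are \emph{chosen adaptively}. It passes each query through a cascade of private online learners, built from randomly opened counters, whose regret bounds fail with extremely small probability. We also attain the optimal rate $\tO(n^{-1/2})$ for batches of arbitrary low-sensitivity queries, and improve the rate for fixed online sequences of such queries to $\tO(n^{-1/4})$.
\end{abstract}

\section{Introduction}

When competing firms study the same confidential database, their questions can be as sensitive as the data. A query may reveal which market a firm plans to enter or which side effect it suspects. The curator could protect the firms by answering each query without regard to the others, but such a \emph{stateless} private mechanism can answer only about $n^2$ queries on $n$ rows \cite{DNV12}. Mechanisms that answer exponentially many queries \cite{RR10,HR10} reuse what they learned from earlier ones, so information passes from one analyst to the next.

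We show that this leakage can be controlled in a fully interactive system with essentially no loss of accuracy. We first describe the queries, what each party sees, and how the analysts may behave.

\subsection{Query Model}

A curator holds a database $D\in X^n$, where $X$ is a finite universe. Two databases are \emph{neighbors} if they differ in one row. A \emph{low-sensitivity query} is a map $q:X^n\to[0,1]$ whose values on neighbors differ by at most $1/n$. A \emph{linear query} is the special case given by a function $q:X\to[0,1]$ and $q(D)=\ip{q}{p}$. Here $p$ is the empirical distribution of $D$ and $\ip{q}{p}=\sum_x q(x)p(x)$.

There are $k$ rounds, with one query per round. As is usual under continual observation, the rounds are public. An analyst who withholds a query is represented by the zero query in that round.

\paragraph{Illustrative Example}
Private multiplicative weights \cite{HR10} keeps a hypothesis distribution on $X$. It answers from the hypothesis when that is accurate enough, and updates the hypothesis otherwise. Let $X=\{0,1\}^2$, let all rows be $(1,1)$, and start from the uniform hypothesis. The first analyst asks for the mean of one attribute, and the hypothesis moves on that attribute only. The second analyst asks for a tiny multiple of the first attribute. This query is answered from the hypothesis, so its answer reveals the first analyst's choice.

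One can limit such leaks by updating slowly and answering from a small random sample of the hypothesis. An adaptive analyst, however, can locate the sample and ask for its indicator function. The sample answers this query badly even if the hypothesis is perfect. The curator must then spend privacy on the data without learning anything.

\subsection{Information Model}

Each answer goes only to the analyst who asked for it. We require two guarantees, defined formally in Section~\ref{sec:privacy}.

\textbf{Data privacy:} all answers together are differentially private with respect to one row of $D$.

\textbf{Query privacy:} for each query, the answers to all other queries together are differentially private with respect to that query. This is the \emph{one-query-to-many-analyst privacy} of \cite{HRU13}. It holds even if all other analysts collude and know $D$.

\subsection{Analysts' Behavior}

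We distinguish three settings, in increasing order of difficulty.
\begin{enumerate}
\item \textbf{Batch:} the mechanism sees all queries before answering any.
\item \textbf{Fixed sequence:} the queries are chosen in advance, but each must be answered before the next is seen.
\item \textbf{Adaptive:} in addition, each query may depend on earlier answers.
\end{enumerate}

\subsection{Statement of Main Results}

Hsu, Roth and Ullman \cite{HRU13} achieved error $\tO(n^{-1/2})$ for batches of linear queries. Their online mechanism has polynomially larger error and does not tolerate adaptive queries. They left open whether $\tO(n^{-1/2})$ can be achieved online and for non-linear queries. Our main result, Theorem~\ref{thm:main}, achieves this rate online for linear queries, including adaptive ones. The table lists all our bounds, suppressing the dependence on $\eps$ and factors polylogarithmic in $n$, $k$, $|X|$ and $1/\delta$.

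\begin{center}
\begin{tabular}{llll}
Queries & Setting & Error in \cite{HRU13} & Error here\\ \hline
linear & fixed sequence & $n^{-2/5}$ & $n^{-1/2}$ (Theorem~\ref{thm:main})\\
linear & adaptive & no guarantee & $n^{-1/2}$ (Theorem~\ref{thm:main})\\
low-sensitivity & batch & $n^{-1/10}$ & $n^{-1/2}$ (Theorem~\ref{thm:batch})\\
low-sensitivity & fixed sequence & $n^{-1/10}$ & $n^{-1/4}$ (Theorem~\ref{thm:fixed})
\end{tabular}
\end{center}

The exponent in the first three rows is optimal. Error $o(n^{-1/2})$ on polynomially many linear queries already permits reconstruction of the database \cite{DN03}. We do not know whether the last row is optimal.

The main tool is a private online learner (Section~\ref{sec:counters}). On a fixed input it makes about $\sqrt N$ mistakes at constant accuracy, except with probability $e^{-N}$. A union bound therefore lets it withstand an analyst who learns about $N$ bits from it. We shield each learner with a slower one, which is allowed quadratically more mistakes and is in turn more robust. After about $\log\log k$ levels, the outermost learner can withstand all $k$ queries.

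\subsection{Related Work}

Dwork, Naor and Vadhan \cite{DNV12} introduced analyst privacy. Their \emph{many-to-one} notion hides all other analysts' queries from a single analyst, but does not address collusion. They achieved error $\tO(n^{-1/4})$ for it, and Cohen et al.\ \cite{CDK26} recently proved a matching lower bound. Thus that notion has a polynomial price, whereas Theorem~\ref{thm:main} shows that the incomparable notion studied here does not. To our knowledge, the bounds of \cite{HRU13} were the best known for query privacy. That paper also considers hiding an analyst's entire workload, which we do not study.

Answering from a learner and paying only for its mistakes is the method of \cite{RR10,HR10,GRU12}. Our union bound over short descriptions of an interaction is the standard one from adaptive data analysis \cite{DFH15} and robust streaming \cite{BJWY20}. Gribelyuk et al.\ \cite{GLWYZ26} use it recursively for turnstile streams, with a learner that shields a sketch by needing few corrections. Our cascade uses the same shielding principle, but each learner must also keep its training queries private. Private learners that display their hypotheses to an adaptive adversary face strong lower bounds \cite{AFKT23}, and ours are never displayed to the analysts. Our adaptive definition of query privacy follows the challenge privacy of \cite{KMMNS23}.

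Tree-based private counters are due to \cite{DNPR10,CSS11} and were applied to online learning in \cite{JKT12}. Blum et al.\ \cite{BMSS15} run a counter in a first phase that reveals only threshold crossings and switch to a tree once its value is large. Our counters also have two phases. Their opening times form a Poisson process, and the levels of their trees have different gains. Without noise, the resulting learner resembles the running-maximum strategies of Az\'ema and Yor \cite{AY79}.

\section{Privacy for the Data and for the Queries}\label{sec:privacy}

Two distributions $P,P'$ are \emph{$(\eps,\delta)$-close} if $P(S)\le e^\eps P'(S)+\delta$ for every event $S$, and likewise with $P$ and $P'$ exchanged. We model the analysts by one randomized adversary, whose strategy may depend on the databases under consideration.

\begin{definition}[Accuracy and data privacy]
A mechanism is \emph{$(\alpha,\delta)$-accurate} if, for every database and adversary, with probability at least $1-\delta$ all answers are within $\alpha$ of the truth. It is \emph{$(\eps,\delta)$-data private} if every adversary's views on any two neighboring databases are $(\eps,\delta)$-close.
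\end{definition}

\begin{definition}[Query privacy]
Fix $D$ and a bit $b$. In one round of its choice the adversary submits a pair of queries $(q^0,q^1)$. The mechanism receives $q^b$, and the answer in that round is withheld. All other rounds proceed as usual. The mechanism is \emph{$(\eps,\delta)$-query private} if the adversary's views for $b=0$ and $b=1$ are always $(\eps,\delta)$-close.
\end{definition}

In the batch and fixed-sequence settings, the adversary makes all its choices in advance.

Throughout, $\alpha,\eps,\delta\in(0,1]$. Let $L$ be the least odd integer with
\[
L\ \ge\ C_0\ln\frac{2k|X|}{\alpha\eps\delta},
\qquad\text{and put}\qquad u=L/\eps ,
\]
where $C_0$ is a sufficiently large absolute constant. In particular $L\ge10^5$, and any $(kL)^3$ events of probability at most $e^{-L/20}$ have total probability at most $\delta/4$. We write $\Lap(b)$ for Laplace noise of scale $b$. It exceeds $Lb$ in absolute value with probability $e^{-L}$.

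Our privacy proofs compare two laws $P,P'$ of a finite sequence of \emph{steps}. Given the earlier outcomes, suppose the two conditional laws of step $t$ are mutually absolutely continuous, and let $\ell_t$ be their log-likelihood ratio. The \emph{cost} of the step is
\[
\rho_t=\ln \E_P\bigl[e^{u\ell_t}\mid\text{earlier outcomes}\bigr].
\]
A step with the same conditional law under $P$ and $P'$ costs nothing. The next three lemmas are forms of R\'enyi accounting \cite{Mir17,FZ21} and target charging \cite{CL23}. We prove them in Appendix~\ref{app:accounting}.

\begin{lemma}\label{lem:account}
If $P[\sum_t\rho_t>L/2]\le\delta/2$, then $P(S)\le e^\eps P'(S)+\delta$ for every event $S$.
\end{lemma}

\begin{lemma}\label{lem:cost}
Let $0\le\theta\le1/u$. The cost of a step is at most
\begin{enumerate}
\item[(a)] $u^2\theta^2$, for unit-variance Gaussians whose means differ by at most $\theta$;
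\item[(b)] $2u^2\theta^2\mu$, for Poisson laws with means $\mu$ under $P$ and $\mu'$ under $P'$, where $|\ln(\mu/\mu')|\le\theta$;
\item[(c)] $2u^2\theta^2$, if $|\ell_t|\le\theta$ always;
\item[(d)] $10u^2\theta^2\pi$, if $|\ell_t|\le\theta$ always and a designated outcome $\bot$ has probability $1-\pi$ under $P$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:hits}
Let $I_1,I_2,\dots$ be finitely many $0/1$ variables, and let $\pi_t$ be the probability that $I_t=1$ given the past. For every $s>0$, we have $\Pr[\sum_t\pi_t>2\sum_tI_t+2s]\le e^{-s}$.
\end{lemma}

We call a step as in Lemma~\ref{lem:cost}(d) a \emph{$\theta$-test}, and an outcome other than $\bot$ a \emph{hit}. Except with probability $e^{-L/2}$, a sequence of $\theta$-tests costs at most
\begin{equation}\label{eq:tests}
10u^2\theta^2\,(2\cdot\#\text{hits}+L).
\end{equation}
All our applications of Lemma~\ref{lem:account} are symmetric in $P$ and $P'$.

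\section{Linear Queries}\label{sec:linear}

\begin{theorem}\label{thm:main}
If $n\ge L^{10}/(\eps\alpha)^2$, then Algorithm~1 answers $k$ adaptively chosen linear queries and is $(\alpha,\delta)$-accurate, $(\eps,\delta)$-data private and $(\eps,\delta)$-query private.
\end{theorem}

In this section and the next we pad the sequence so that $k=2^h$ with $2\le h<L$.

\subsection{A cascade of learners}

The learner of Section~\ref{sec:counters} has a parameter $N\ge1$ and a rate $\lambda=\eps/(L^4\sqrt N)$. In round $t$ it receives an input $f_t:X\to[-1,1]$ and \emph{records} some random values. Its hypothesis $w_t\in\mathbb R^X$ is a function of what it recorded before round $t$. It also has a \emph{mass} $m_t\ge1$, determined by $f_1,\dots,f_t$. We use two properties, stated as Lemmas~\ref{lem:regret} and~\ref{lem:learnerprivacy}. First, on a fixed input sequence with at most $N$ nonzero terms, for each $T\le k$, with probability at least $1-e^{-N}$,
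\begin{equation}\label{eq:regret}
\lambda\sum_{t\le T}\ip{f_t}{p-w_t}+\frac{m_T}{800}\ \le\ L .
\end{equation}
Second, its records are private as long as its mass is small.

Set
\[
R=\lceil\log_2h\rceil,\qquad \gamma=\frac{\alpha}{4L},\qquad
B=\Bigl\lceil\frac{L^{12}}{(\eps\gamma)^2}\Bigr\rceil,\qquad
H_i=2^{2^i}B,\qquad N_i=LH_{i+1}.
\]
Level $i\in\{1,\dots,R\}$ is an independent copy of the learner with parameter $N_i$ and corresponding rate $\lambda_i$. We have $2^R\le L$ and $H_{R+1}\ge k$. Since $H_{i+1}=H_i^2/B$,
\begin{equation}\label{eq:budget}
\lambda_i\gamma H_i=\frac{\eps\gamma\sqrt B}{L^{9/2}}>L .
\end{equation}
Let $\rd(v)$ clip $v$ to $[0,1]$ and then round it down to the grid $\Gamma=\gamma\mathbb Z\cap[0,1]$.

\paragraph{Algorithm 1 (Cascade).} On receiving $q_t$:
\begin{enumerate}
\item Let $a_0=\rd\bigl(q_t(D)+\Lap(\gamma/L)\bigr)$.
\item For $i=1,\dots,R$, let $v_i=\ip{q_t}{w_t^{(i)}}$, where $w_t^{(i)}$ is the hypothesis of level $i$.
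\begin{itemize}
\item If $|v_i-a_{i-1}|\le(2^{i+1}-1)\gamma$, set $a_i=\rd(v_i)$ and give level $i$ the input $0$.
\item Otherwise \emph{update} level $i$: set $a_i=a_{i-1}$ and give it the input $\operatorname{sign}(a_{i-1}-v_i)\,q_t$.
\end{itemize}
\item Answer $a_R$.
\end{enumerate}

\subsection{Adaptive analysts}

The proof of Theorem~\ref{thm:main} needs two lemmas. The first says that the answers are accurate and that every update corrects a real mistake.

\begin{lemma}\label{lem:accuracy}
Suppose the Laplace noise in round $t$ has magnitude at most $\gamma$. Then $|a_R-q_t(D)|\le\alpha$. If level $i$ is updated in that round, its input $f$ satisfies $\ip{f}{p-w_t^{(i)}}\ge\gamma$.
\end{lemma}

\begin{proof}
We show by induction that $|a_i-q_t(D)|\le e_i:=(2^{i+2}-2)\gamma$. Since $q_t(D)\in[0,1]$, applying $\rd$ increases an error by at most $\gamma$. This gives the case $i=0$.

The threshold at level $i$ is $e_{i-1}+\gamma$. Without an update, the error of $a_i$ is therefore at most $e_{i-1}+(e_{i-1}+\gamma)+\gamma=e_i$. With an update it is at most $e_{i-1}$, and
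\[
\operatorname{sign}(a_{i-1}-v_i)\,\bigl(q_t(D)-v_i\bigr)\ \ge\ |a_{i-1}-v_i|-e_{i-1}\ \ge\ \gamma .
\]
Finally, $e_R\le4L\gamma=\alpha$.
\end{proof}

The second lemma bounds the number of updates. Its proof uses the fact that level $i$ affects the answers only through the updates of level $i+1$.

\begin{lemma}\label{lem:updates}
For every database and every adaptive adversary, with probability at least $1-\delta/4$, each level $i$ is updated fewer than $H_i$ times and has final mass at most $800L$.
\end{lemma}

\begin{proof}
Regard every round as an update of a fictitious level $R+1$, which outputs $a_R$. Fix $i\le R$, and fix the coins of the adversary and of all levels above $i$. A \emph{description} consists of
\begin{itemize}
\item a time $T\le k$;
\item a list of at most $H_{i+1}$ distinct rounds, each with a value in $\Gamma$;
\item a list of at most $H_i$ distinct rounds, each with a sign.
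\end{itemize}
The first list stands for the updates of level $i+1$ and the values $a_i$ in those rounds. The second stands for the updates of level $i$. As $|\Gamma|\le4L/\alpha+1$, the number of descriptions is at most
\[
k\,(k|\Gamma|+1)^{H_{i+1}}(2k+1)^{H_i}\ \le\ e^{LH_{i+1}/2}=e^{N_i/2}.
\]

Each description determines inputs $f_1,\dots,f_T$ for level $i$ by the following simulation. The earlier answers and the adversary's coins determine $q_t$. If $t$ is on the first list, take $a_i$ from the list and carry out an update of level $i+1$. Otherwise set $a_{i+1}=\rd(v_{i+1})$ and give that level the input $0$. (For $i=R$ we use only descriptions that list every round up to $T$.) Run the remaining levels to obtain the answer. Finally, let $f_t=\pm q_t$ if $t$ is on the second list with that sign, and $f_t=0$ otherwise.

This simulation does not use the coins of level $i$, and it produces at most $H_i\le N_i$ nonzero inputs. View level $i$ as a deterministic function of its coins and its inputs. By Lemma~\ref{lem:regret} and a union bound, with probability at least $1-e^{-N_i/2}$ its coins satisfy \eqref{eq:regret} for every description. With probability at least $1-\delta/4$ this holds at all levels and all the Laplace noises have magnitude at most $\gamma$. Assume this event.

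We show by induction on $T$ that each level $i\le R$ has fewer than $H_i$ updates in the first $T$ rounds. If this holds for $T-1$, then each level $i\le R+1$ has at most $H_i$ updates in the first $T$ rounds. The actual inputs of each level $i\le R$ therefore have a description, and \eqref{eq:regret} holds for them. By Lemma~\ref{lem:accuracy}, if level $i$ has had $U$ updates, then
\[
\lambda_i\gamma U+m_T^{(i)}/800\le L .
\]
By \eqref{eq:budget} this gives $U<H_i$. It also gives $m_T^{(i)}\le800L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Accuracy follows from Lemma~\ref{lem:accuracy}, since $ke^{-L}\le\delta$.

\emph{Data privacy.} Let the first step draw the coins of the adversary and of all levels, at no cost. In each round, let the next step output $a_0$ if level $1$ is updated, and $\bot$ otherwise. These outcomes determine the adversary's view. The earlier outcomes determine $q_t$ and $v_1$, so each such step is a function of $q_t(D)+\Lap(\gamma/L)$. It is therefore a $\theta$-test with $\theta=L/(\gamma n)\le1/u$.

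By Lemma~\ref{lem:updates} there are fewer than $H_1=4B$ hits with probability at least $1-\delta/4$. By \eqref{eq:tests}, with probability at least $1-\delta/2$ the total cost is at most
\[
90u^2\theta^2B\ \le\ \frac{180\,L^{16}}{(\eps\gamma)^4n^2}
=\frac{46080\,L^{20}}{(\eps\alpha)^4n^2}\ \le\ \frac L2 .
\]
Lemma~\ref{lem:account} applies.

\emph{Query privacy.} Now let the first step draw the adversary's coins and all the Laplace noises, again at no cost. The remaining steps are the values recorded by the levels, in chronological order. Given these, the answer and the learners' inputs in round $t$ depend only on $q_t$ and the fixed database. Hence, for a common history of outcomes, the worlds $b=0$ and $b=1$ have the same queries, answers and inputs in every round except the challenge round. In particular, the adversary's view is the same function of the outcomes in both worlds.

In either world the adversary is an ordinary adaptive one that ignores one answer, so Lemma~\ref{lem:updates} applies. Combine it with Lemma~\ref{lem:learnerprivacy}. With probability at least $1-\delta/4-\sum_ie^{-N_i}\ge1-\delta/2$, the total cost is at most $R\cdot9\cdot800L/L^3\le L/2$. Lemma~\ref{lem:account} finishes the proof.
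\end{proof}

\section{Private Counters for Learning with High Confidence}\label{sec:counters}

A noisy counter for every $x\in X$ would give a private learner, but its noise would grow with $|X|$. We keep the running sum at each point hidden, and open counters there at random as a smoothed running maximum grows. The proofs for this section are in Appendix~\ref{app:counters}.

For inputs $f_1,f_2,\dots$ define
\[
G_t=\lambda\sum_{s\le t}f_s,\qquad
\Phi_t(x)=\Bigl(\sum_{s=0}^te^{LG_s(x)}\Bigr)^{1/L},\qquad
m_t=\frac1{|X|}\sum_x\Phi_t(x).
\]
Thus $G_0=0$, $\Phi_0=1$, and $\Phi_t$ is strictly increasing in $t$.

Arrange the rounds $1,\dots,k$ as the leaves of a complete binary tree, and identify each node with its interval of rounds. An internal node $J$ has a left half $J^-$, a right half $J^+$, and a depth $d(J)\in\{1,\dots,h\}$, where the root has depth $1$. A counter $z$ has a location $x_z$ and an opening time $b_z$. For a set $J$ of rounds put
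\[
Y_z(J)=\lambda\sum_{s\in J,\ s>b_z}f_s(x_z).
\]

\paragraph{Algorithm 2 (Learner).} In round $t$:
\begin{enumerate}
\item The hypothesis is
\[
w_t(x)=\frac1N\sum_{z:\ x_z=x,\ b_z<t}\ \ \sum_{J:\ t\in J^+}c_{z,J}.
\]
\item Receive $f_t$. Independently for each $x$, record a Poisson variable with mean
\[
\mu_t(x)=\frac N{|X|}\bigl(\Phi_t(x)-\Phi_{t-1}(x)\bigr),
\]
and open that many counters with location $x$ and opening time $t$.
\item For each open counter $z$ and internal node $J$ with $J^-\subseteq[1,t]$, record
\[
c_{z,J}=d(J)\,Y_z(J^-)+\zeta_{z,J}
\]
if it has not been recorded yet. The $\zeta_{z,J}$ are independent standard Gaussians.
\end{enumerate}

The hypothesis may have negative entries, and its entries need not sum to one.

Informally, a counter earns at least about half the square of the change in $G$ since it was opened. The counters at a point are opened at a range of different values of $G$, so most of them earn a constant wherever $G$ ends up. The learner's reward is thus at least proportional to $m_T$, while the best single point earns at most $\ln(|X|m_T)$. The gains $d(J)$ make a counter earn an additional square on every dyadic interval. That square pays for the noise on the interval, which is the source of the small failure probability.

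\begin{lemma}\label{lem:regret}
Fix $T\le k$ and inputs $f_1,\dots,f_T$, at most $N$ of which are nonzero. With probability at least $1-e^{-N}$, inequality \eqref{eq:regret} holds for every distribution $p$ on $X$.
\end{lemma}

\begin{lemma}\label{lem:learnerprivacy}
Run Algorithm~2 inside two processes $P,P'$ in which its records are steps and its inputs are functions of earlier outcomes. Suppose that, for every common history, the two input sequences differ in at most one round. Then with $P$-probability at least $1-e^{-N}$ the records cost at most $9m_k/L^3$ in total, where $m_k$ is the mass under $P$.
\end{lemma}

\paragraph{Running Time}
Only the sums of the $c_{z,J}$ over counters with a common location are needed. If $Z_s(x)$ counters were opened at $x$ before round $s$, then
\[
\sum_{z:\,x_z=x}Y_z(J^-)=\lambda\sum_{s\in J^-}Z_s(x)f_s(x).
\]
The noises can also be drawn in aggregate. So Algorithm~1 uses $O(n+R|X|\log k)$ operations per query, counting real arithmetic and exact Laplace, Gaussian and Poisson samples at unit cost.

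\section{Extensions}\label{sec:extensions}

We now allow arbitrary low-sensitivity queries. Both mechanisms below search over $X^n$ and are not computationally efficient. They are described and analyzed in Appendix~\ref{app:nonlinear}.

The first follows the boosting scheme of Dwork, Rothblum and Vadhan \cite{DRV10}, with capped query weights as in \cite{HRU13}. Each query decides independently whether to be measured, and the exponential mechanism \cite{MT07} fits a database to the measurements.

\begin{theorem}\label{thm:batch}
If $n\ge L^8/(\eps^3\alpha^2)$, there is a mechanism for batches of $k$ low-sensitivity queries that is $(\alpha,\delta)$-accurate, $(\eps,\delta)$-data private and $(\eps,\delta)$-query private.
\end{theorem}

The second runs a weighted median mechanism \cite{RR10} on a small sampled committee. Its updates take effect in batches, at times chosen by a noisy threshold.

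\begin{theorem}\label{thm:fixed}
If $n\ge L^{16}/(\eps^6\alpha^4)$, there is an online mechanism for fixed sequences of $k$ low-sensitivity queries that is $(\alpha,\delta)$-accurate, $(\eps,\delta)$-data private and $(\eps,\delta)$-query private.
\end{theorem}

\section{Discussion and Open Problems}

Neither adaptivity alone nor non-linearity alone prevents a query-private mechanism from reaching error $\tO(n^{-1/2})$. We have not settled their combination. For low-sensitivity queries in a fixed online sequence, the optimal error lies between $n^{-1/2}$ and $n^{-1/4}$ up to logarithmic factors, and for adaptive ones we prove no bound. Algorithm~2 does not help directly, because on the universe $X^n$ its logarithmic factors become polynomial in $n$.

We have not optimized the powers of $L$. The dependence on $\eps$ is also open. Data privacy alone allows error $\tO(1/\sqrt{\eps n})$ for linear queries \cite{HR10,GRU12}, while Theorem~\ref{thm:main} gives $\tO(1/(\eps\sqrt n))$.

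\appendix

\section{Privacy Accounting}\label{app:accounting}

\begin{proof}[Proof of Lemma~\ref{lem:account}]
By the definition of cost, $\exp(\sum_t(u\ell_t-\rho_t))$ has expectation $1$ under $P$. Markov's inequality gives $u\sum_t\ell_t\le\sum_t\rho_t+L/2$ except with probability $e^{-L/2}\le\delta/2$. So the total log-likelihood ratio is at most $L/u=\eps$ outside an event of $P$-probability at most $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
In (a), a shift of $\Delta$ costs exactly $u(u+1)\Delta^2/2$. For the other parts, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
\begin{equation}\label{eq:taylor}
e^{u\ell}-1-u(1-e^{-\ell})\le2u^2\ell^2\qquad(|\ell|\le1/u).
\end{equation}
In (b), the cost equals $\mu$ times the left side of \eqref{eq:taylor} at $\ell=\ln(\mu/\mu')$.

In (c) and (d), we have $\E e^{-\ell_t}=1$. Taking expectations in \eqref{eq:taylor} bounds the cost by $2u^2\E\ell_t^2$. This proves (c), and also (d) when $\pi\ge1/4$. If $\pi<1/4$, the hit probability $\pi'$ under $P'$ satisfies $\pi'\le1/2$ and $|\pi-\pi'|\le2\theta\pi$. Then $|\ell_t(\bot)|\le4\theta\pi$, and $\E\ell_t^2\le\theta^2\pi+16\theta^2\pi^2\le5\theta^2\pi$.
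\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hits}]
Given the past, $\E e^{-I_t}=1-(1-e^{-1})\pi_t\le e^{-\pi_t/2}$. Hence $\exp(\sum_t(\pi_t/2-I_t))$ has expectation at most $1$. Apply Markov's inequality.
\end{proof}

\section{Low-Sensitivity Queries}\label{app:nonlinear}

\subsection{Batches}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Let $\eta=\eps/(4L)$ and $\psi(v)=\min\{1,\max\{0,2|v|/\alpha-1\}\}$. The function $\psi$ is $(2/\alpha)$-Lipschitz, vanishes for $|v|\le\alpha/2$, and equals $1$ for $|v|\ge\alpha$. For $t=1,\dots,L$ run the following phase.
\begin{enumerate}
\item Select each query $q_j$ independently with probability
\[
\pi_t(j)=\frac12\min\Bigl\{1,\ \frac1k\exp\Bigl(\sum_{s<t}\psi\bigl(q_j(\hD_s)-q_j(D)\bigr)\Bigr)\Bigr\}.
\]
Measure each selected query as $q_j(D)+\Lap(\alpha/(4L))$.
\item For $\hD\in X^n$, let $V_t(\hD)$ count the queries selected in this phase whose measurement differs from $q_j(\hD)$ by more than $\alpha/4$. Draw $\hD_t$ with probability proportional to $e^{-\eta V_t(\hD_t)}$.
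\end{enumerate}
Answer each query with its first measurement if it has one, and otherwise with the median of $q_j(\hD_1),\dots,q_j(\hD_L)$. Except with probability $kLe^{-L}$, all noises have magnitude at most $\alpha/4$. We include this event in the union bounds below.

\emph{Accuracy.} If the median for $q_j$ errs by more than $\alpha$, then its $\psi$-value is $1$ in at least $L/2$ phases. After $\lceil\ln k\rceil$ of these, $\pi_t(j)$ equals $1/2$ and stays there. So $\sum_t\pi_t(j)\ge L/8$. By Lemma~\ref{lem:hits}, the probability that this happens and $q_j$ is never selected is at most $e^{-L/20}$.

\emph{Query privacy.} Let the first step draw all the Laplace noises and the uniform variables used for selection. The later steps are $\hD_1,\dots,\hD_L$. For a common history, the selections, measurements and answers of the unchanged queries agree in the two worlds. Thus each $V_t(\hD)$ changes by at most $1$, and Lemma~\ref{lem:cost}(c) applies with $\theta=2\eta$. The total cost is at most $8u^2\eta^2L=L/2$.

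\emph{Data privacy.} We first bound the selection probabilities. Put $s=n\ln|X|+L\le2nL$. Call $j$ \emph{bad for} $\hD$ if $|q_j(\hD)-q_j(D)|>\alpha/2$. When the noises are small, $V_t(D)=0$ and every selected bad query counts in $V_t(\hD)$. Then $V_t(\hD_t)\le s/\eta$, except with probability $|X|^ne^{-s}=e^{-L}$.

Apply Lemma~\ref{lem:hits} within phase $t$ to the bad queries of each $\hD\in X^n$, and take a union bound. Except with a further probability $e^{-L}$,
\[
\sum_{j\text{ bad for }\hD_t}\pi_t(j)\ \le\ 2V_t(\hD_t)+2s\ \le\ 4s/\eta .
\]
Only the probabilities of these queries increase in the next phase, each by a factor at most $e<3$. Since $\sum_j\pi_1(j)=1/2$, with probability at least $1-\delta/4$ we have $\sum_{t,j}\pi_t(j)\le9L^2s/\eta$.

Now take one step for each pair $(t,j)$, with outcome the measurement or $\bot$. Given these outcomes, the draws of $\hD_t$ cost nothing. Changing one row of $D$ changes $\ln\pi_t(j)$ by at most $2L/(\alpha n)$. It changes $\ln(1-\pi_t(j))$ by no more, because $\pi_t(j)\le1/2$. It changes the log-density of a measurement by at most $4L/(\alpha n)$. So each step is a $\theta$-test with $\theta=6L/(\alpha n)\le1/u$. By Lemma~\ref{lem:cost}(d), on the event above the total cost is at most
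\[
10u^2\theta^2\cdot\frac{9L^2s}{\eta}\ \le\ \frac{25920\,L^8}{\eps^3\alpha^2n}\ \le\ \frac L2 .
\]
Lemma~\ref{lem:account} gives both privacy guarantees.
\end{proof}

\subsection{Fixed online sequences}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\eta=\eps/(L^2\sqrt n)$. Give every $\hD\in X^n$ the initial weight $1$. A \emph{committee} consists of $L$ independent samples from the normalized weights. Draw one at the start, and process each query $q$ as follows.
\begin{enumerate}
\item Let $v$ be the median of $q$ over the committee, and let $a=q(D)+\Lap(\alpha/(4L))$.
\item If $|a-v|\le3\alpha/4$, answer $v$. Otherwise the round is \emph{hard}: answer $a$, and multiply by $e^{-\eta}$ the weight of every $\hD$ with $|q(\hD)-a|>\alpha/4$.
\item Let $c$ be the number of hard rounds since the committee was drawn. If $c+\Lap(1/\eta)>2L/\eta$, draw a new committee.
\end{enumerate}
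The lifetime of a committee is an \emph{epoch}. With probability at least $1-\delta/4$, two things hold. First, every Laplace noise has magnitude at most $L$ times its scale. Second, for every committee and each of the $k$ queries, the sets $\{\hD:q(\hD)\le v\}$ and $\{\hD:q(\hD)\ge v\}$ both have probability at least $1/4$ under the distribution from which the committee was drawn. For the second claim we use that the queries are fixed in advance, so Hoeffding's inequality bounds each failure probability by $e^{-L/8}$.

On this event all answers have error at most $\alpha$, and $D$ keeps weight $1$. Every epoch has at most $4L/\eta$ hard rounds, and a completed epoch has $c\ge L/\eta$ of them. Let $V(\hD)\in[0,c]$ count the penalties of $\hD$ in a completed epoch. Each hard round penalizes all of one of the two sets above. Hence $\E V\ge c/4$ under the distribution at the start of the epoch. By convexity,
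\[
\E e^{-\eta V}\le1-(1-e^{-\eta c})\,\E V/c\le7/8 .
\]
The total weight starts at $|X|^n$ and stays at least $1$. So there are at most $8n\ln|X|+1\le nL$ epochs, and at most $4nL^2/\eta=4L^4n^{3/2}/\eps$ hard rounds.

\emph{Data privacy.} In each round take a step that outputs $a$ if the round is hard and $\bot$ otherwise. It is a $\theta$-test with $\theta=4L/(\alpha n)\le1/u$. Given these outcomes, the committees and the decisions to redraw cost nothing. By \eqref{eq:tests}, with probability at least $1-\delta/2$ the cost is at most $1440L^8/(\eps^3\alpha^2\sqrt n)\le L/2$.

\emph{Query privacy.} Let the first step draw the noises used in item 1. The later steps are the committee members and the decisions to redraw. For a common history, changing one query changes $c$ by at most $1$ and each weight by a factor at most $e^\eta$. Each decision is thus an $\eta$-test, with a redraw as its hit. Each committee member costs at most $8u^2\eta^2$ by Lemma~\ref{lem:cost}(c). With probability at least $1-\delta/2$ the total cost is at most
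\[
8u^2\eta^2\,nL^2+10u^2\eta^2(2nL+L)\ \le\ 9\ \le\ L/2 .
\]
Lemma~\ref{lem:account} gives both privacy guarantees.
\end{proof}

\section{Analysis of the Learner}\label{app:counters}

We first show that only a limited share of the opening intensity falls at times when $G$ is near its final value.

\begin{lemma}\label{lem:spread}
Fix $x$ and $1\le T\le k$, and let $I=\{b\in[1,T]:|G_b(x)-G_T(x)|\le1/10\}$. Then
\[
\sum_{b\in I}\bigl(\Phi_b(x)-\Phi_{b-1}(x)\bigr)\le\Phi_T(x)/4 .
\]
\end{lemma}

\begin{proof}
We omit $x$. Let $b_0=\min I$. For $b\ge b_0-1$ define
\[
A_b=e^{LG_{b_0-1}}+\sum_{s\in I,\ s\le b}e^{LG_s},
\]
so that $A_b\le\Phi_b^L$. At a time $b\in I$, both $A$ and $\Phi^L$ increase by $e^{LG_b}$. Concavity of $a\mapsto a^{1/L}$ therefore gives $\Phi_b-\Phi_{b-1}\le A_b^{1/L}-A_{b-1}^{1/L}$. As $A$ does not change at other times, the sum in the lemma is at most $A_T^{1/L}-e^{G_{b_0-1}}$.

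Every $s\in I$ has $G_s\le G_{b_0}+1/5\le G_{b_0-1}+1/5+\lambda$. Thus
\[
A_T^{1/L}\le(k+1)^{1/L}e^{1/5+\lambda}e^{G_{b_0-1}}\le e^{1/4}e^{G_{b_0-1}} .
\]
The sum is then at most $(1-e^{-1/4})A_T^{1/L}\le\Phi_T/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Later inputs do not affect $w_1,\dots,w_T$, so set $f_t=0$ for $t>T$ and consider only the counters with $b_z\le T$. By the definition of $w_t$,
\[
\lambda\sum_{t\le T}\ip{f_t}{w_t}=\frac1N\sum_zW_z,
\qquad\text{where}\quad W_z=\sum_Jc_{z,J}\,Y_z(J^+).
\]
Here and below, sums over $J$ range over internal nodes.

\emph{One counter.} Fix a counter with location $x$ and opening time $b$. Write $Y=Y_z$ and $Q=\sum_tY(\{t\})^2$, so that $Q\le\lambda^2N\le L^{-8}$. We have $2Y(J^-)Y(J^+)=Y(J)^2-Y(J^-)^2-Y(J^+)^2$. Multiply by $d(J)$ and sum over $J$. Each internal node gets coefficient $1$ and each leaf gets coefficient $-h$, so
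\[
W_z=\frac12\sum_JY(J)^2-\frac h2Q+\sum_J\zeta_{z,J}Y(J^+).
\]
The right halves $J^+$ are distinct nodes other than the root. Hence
\[
\sum_JY(J^+)^2\le\sum_JY(J)^2-Y([1,k])^2+Q .
\]
Also $Y([1,k])=G_T(x)-G_b(x)$. The Gaussian moment generating function now gives
\[
\varphi(x,b):=\E e^{-W_z}\le\exp\Bigl(-\frac12\bigl(G_T(x)-G_b(x)\bigr)^2+\frac{h+1}2Q\Bigr).
\]
The last term in the exponent is at most $10^{-4}$. Call $(x,b)$ \emph{near} if $|G_T(x)-G_b(x)|\le1/10$. Then $\varphi(x,b)-1\le0.001$ for near pairs, and $\varphi(x,b)-1\le-0.004$ for all others.

\emph{All counters.} Since the inputs are fixed, the numbers of counters at the pairs $(x,b)$ are independent Poisson variables. Given these numbers, the $W_z$ are independent. The Poisson means sum to $N(m_T-1)$, and by Lemma~\ref{lem:spread} those of the near pairs sum to at most $Nm_T/4$. Therefore
\begin{align*}
\ln\E\exp\Bigl(-\sum_zW_z\Bigr)
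&=\sum_{x}\sum_{b\le T}\mu_b(x)\bigl(\varphi(x,b)-1\bigr)\\
&\le-0.004\,N(m_T-1)+0.005\,\frac{Nm_T}4\ \le\ N-\frac{Nm_T}{400}.
\end{align*}
By Markov's inequality, $\frac1N\sum_zW_z\ge m_T/400-2$ with probability at least $1-e^{-N}$.

Finally, every distribution $p$ satisfies
\[
\lambda\sum_{t\le T}\ip{f_t}{p}\le\max_xG_T(x)\le\ln(|X|m_T)\le\ln|X|+6+\frac{m_T}{800}.
\]
Subtracting the two bounds gives \eqref{eq:regret}, because $\ln|X|+8\le L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learnerprivacy}]
For a common history, each $G_t(x)$ differs by at most $2\lambda$ between the two processes. Write
\[
\mu_t(x)=\frac N{L|X|}\int_0^1e^{LG_t(x)}\Bigl(\sum_{s<t}e^{LG_s(x)}+r\,e^{LG_t(x)}\Bigr)^{1/L-1}dr .
\]
Each of the two factors in the integrand changes by a factor at most $e^{2L\lambda}$. So Lemma~\ref{lem:cost}(b) applies with $\theta=4L\lambda\le1/u$. The Poisson records cost at most $32u^2L^2\lambda^2Nm_k$ in total.

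The round in which the inputs differ lies in $J^-$ for at most $h\le L$ nodes $J$. For each counter, only those coefficients $c_{z,J}$ change their means, each by at most $2L\lambda$. If $Z$ counters are opened in all, Lemma~\ref{lem:cost}(a) bounds the cost of the Gaussian records by $4u^2L^3\lambda^2Z$.

A Poisson variable $K$ with mean $\mu$ has $\E e^K\le e^{2\mu}$. Applying this conditionally at each step shows that $\exp(Z-2N(m_k-1))$ has expectation at most $1$ under $P$. So $Z\le2Nm_k$ with probability at least $1-e^{-N}$. In that case the total cost is at most
\[
(32L^2+8L^3)\,u^2\lambda^2N\,m_k\ \le\ 9m_k/L^3,
\]
since $u^2\lambda^2N=L^{-6}$.
\end{proof}

\end{document}
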